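\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\<{\langle}
\def\>{\rangle}
\def\pf{\medskip\noindent{\it Proof.}~}
\def\qed{\hfill$\square$\medskip}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\ol{\overline}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\title{The Tits alternative for generalised triangle groups\\ of type $(2,5,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Rosenberger's conjecture for groups of the form
$\<x,y\mid x^2=y^5=W(x,y)^2=1\>$: every such group is virtually soluble or
has a free subgroup of rank $2$. We also prove the conjecture for one of the
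two exceptional groups of type $(2,3,2)$ isolated by Howie and Konovalov.
The main tool is the deformation of modular representations of degrees
$4$ and $3$.
\end{abstract}

\section{Introduction}

Let $p,q,r\ge2$ be integers with $p\le q$, and let
$W=x^{\a(1)}y^{\b(1)}\cdots x^{\a(k)}y^{\b(k)}$, where $k\ge1$, $0<\a(j)<p$ and
$0<\b(j)<q$. The group
$$G=\<x,y\mid x^p=y^q=W(x,y)^r=1\>$$
is called a {\em generalised triangle group} of {\em type} $(p,q,r)$ and
{\em length} $k$. Rosenberger \cite{Ros} proposed that these groups obey the
same dichotomy as finitely generated linear groups.

\begin{conj}[Rosenberger]\label{RC}
A generalised triangle group that has no non-abelian free subgroup is
virtually soluble.
\end{conj}

If $p=q=2$ then $G$ is a finite dihedral group. Through the work of many
authors (full attributions are given in \cite{FRR,H242}), the conjecture has
also been established
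\begin{itemize}
\item for $r\ge3$ \cite{FLR};
\item for $q\ge6$ (see \cite{BMS,HW} and the references in \cite{H242});
\item for $p\ge3$, the last cases being treated in \cite{HW2,H332,H352};
\item for $k\le4$ \cite{Ros,LR}.
\end{itemize}

These results reduce the problem to the types $(2,3,2)$, $(2,4,2)$ and
$(2,5,2)$. Substantial partial results on the first two appear in
\cite{H332,HK} and \cite{H242} respectively. Here we settle the third:
{\em every generalised triangle group of type $(2,5,2)$ and length $k\ge4$
contains a non-abelian free subgroup} (Theorem \ref{main}). The bound on $k$ is
sharp, since there are finite examples with $k=3$ \cite{HMT}.

A related argument applies in type $(2,3,2)$. Howie and Konovalov \cite{HK},
continuing \cite{H332}, proved the conjecture for all groups of that type
without a cyclic essential representation, apart from two. We show that one of
these two has a non-abelian free subgroup (Theorem \ref{second}). We do not
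prove Conjecture \ref{RC} in full. However, when combined with \cite{H242,HK},
our results show that it holds whenever $G/G''$ is finite, with at most one
exception (Corollary \ref{summary}).

The standard approach to the conjecture uses representations into
$PSL(2,\C)$, which correspond to the roots of a {\em trace polynomial}. In type
$(3,3,2)$, the requirement that all these representations be elementary bounds
the length \cite{H332}. In type $(2,5,2)$ the same estimates give no bound.
The reason is that $G$ can map onto $A_5$ in two different ways, and the two
corresponding factors of the trace polynomial can balance each other.

We exploit this situation as follows. If both factors occur, then $G$ maps onto
$A_5\times A_5\cong SL(2,4)\times SL(2,4)$. The tensor product of the two
natural modules is an orthogonal representation of degree $4$, and because the
characteristic is $2$ it is also {\em symplectic}. A dimension count shows
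that, as a symplectic representation of $G$, it either deforms in
characteristic $2$ or lifts to characteristic $0$. In neither case can the
image remain virtually soluble. Once this is known, the remaining trace
polynomials can be dealt with by hand.

Dimension counts over a discrete valuation ring are familiar from Mazur's
deformation theory \cite{Maz}, and deformations in groups of higher rank were
applied to ordinary triangle groups by Larsen, Lubotzky and Marion \cite{LLM}.
What is particular to our argument is the choice of a modular representation
that has no finite lift.

Section \ref{lift} contains the lifting argument. Sections \ref{equiv} and
\ref{tp} deal with equivalence of words and with trace polynomials, and Section
\ref{cyc} with groups that have a cyclic essential representation. The main
theorem is proved in Section \ref{s252}, and type $(2,3,2)$ is considered in
Section \ref{s232}. Throughout, {\em free subgroup} means non-abelian free
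subgroup, $\Z_n$ is the cyclic group of order $n$, and $\phi=(1+\sqrt5)/2$.

\section{Lifting Representations}\label{lift}

We use the theorem of Tits \cite{Tits}: a finitely generated linear group, over
any field, is virtually soluble or has a free subgroup. In the first case the
Lie--Kolchin theorem provides a normal subgroup of finite index that is
triangularisable over the algebraic closure.

\begin{lem}\label{finite}
Let $A$ be a local domain with residue field $\kappa$ and field of fractions
$F$, and let $E<SL(n,A)$ be a finitely generated group with no free subgroup.
Suppose that its image $\ol E<SL(n,\kappa)$ is absolutely irreducible and has no
proper subgroup of index at most $n$.
\begin{enumerate}
\item The group $E$ is finite and absolutely irreducible, and its abelian normal
subgroups consist of scalars.
\item If $A$ is a $\kappa$-algebra, then the inclusion of $E$ in $GL(n,\ol F)$ is
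conjugate to the composite $E\to\ol E<GL(n,\kappa)<GL(n,\ol F)$.
\end{enumerate}
\end{lem}

\pf
A subgroup of index at most $n$ in $E$ maps onto $\ol E$. By Burnside's theorem
it contains $n^2$ matrices whose reductions are linearly independent. These
matrices are independent over $F$, so the subgroup is absolutely irreducible.

Let $N$ be an abelian normal subgroup of $E$. By Clifford's theorem $\ol F^n$ is
the direct sum of the weight spaces of $N$, and $E$ permutes these. The
stabiliser of a weight space has index at most $n$, so it is irreducible. Hence
there is only one weight space, and $N$ is scalar.

Now $E$ has a triangularisable normal subgroup of finite index. By Clifford's
theorem this subgroup is diagonalisable, so it is abelian and therefore scalar.
There are at most $n$ scalars in $SL(n,F)$, so $E$ is finite.

Suppose that $A$ is a $\kappa$-algebra. An element of $A$ that is algebraic over
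$\kappa$ generates a subfield of $A$, which embeds in the residue field; so the
element lies in $\kappa$. This applies to the trace of each element of the
finite group $E$. Thus the two representations in (2) have equal traces. Being
absolutely irreducible, they are conjugate.
\qed

\begin{lem}\label{nolift}
Let $F$ be an algebraically closed field of characteristic $0$. Let $E$ be a
finite irreducible subgroup of $Sp(4,F)$ which contains $-I$, and whose abelian
normal subgroups are scalar. Then $E$ has no normal $2$-subgroup $E_1$ with
$E/E_1\cong A_5\times A_5$.
\end{lem}

\pf
Suppose that $E_1$ exists. It contains $Z=\{\pm I\}$, which is the group of all
scalars in $Sp(4,F)$. A Sylow $5$-subgroup $\Pi$ of $E$ is isomorphic to
$\Z_5\times\Z_5$.

Assume first that $E_1\ne Z$. Choose a normal subgroup $M$ of $E$ such that
$Z<M\le E_1$ and $M/Z$ is elementary abelian and non-trivial. The centre of $M$
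is an abelian normal subgroup of $E$, so it equals $Z$. Hence each
$m\in M\smallsetminus Z$ anticommutes with some element of $M$, and so has trace
$0$. Using the trace form, we see that coset representatives for $Z$ in $M$ are
linearly independent. In particular $|M/Z|\le16$. Note also that an element of
odd order that acts trivially on $M/Z$ must centralise $M$.

If $|M/Z|=16$ then $M$ spans the full matrix algebra, so $\Pi$ acts faithfully
on $M/Z$. This is impossible, as $25$ does not divide $|GL(4,2)|=20160$. If
$|M/Z|\le8$ then $\Pi$ centralises $M$, as $5$ does not divide $|GL(3,2)|=168$.
Each weight space of $\Pi$ is then invariant under two anticommuting matrices,
so has even dimension. Thus $\Pi$ has at most two weights. The set of weights is
closed under inversion, because $\Pi$ preserves a non-degenerate form. Hence
$\Pi$ is cyclic, which is also impossible.

Therefore $E_1=Z$. Let $E_2,E_3$ be the preimages of the two factors $A_5$. The
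commutator induces a bimultiplicative map $A_5\times A_5\to Z$, which is trivial
since $A_5$ is perfect. So $E_2$ and $E_3$ commute, and $F^4=V_2\otimes V_3$,
where $V_j$ is an irreducible $E_j$-module. Neither $E_j$ is scalar, so each
$V_j$ has dimension $2$. The derived group $E_j'$ acts on $V_j$ with determinant
$1$, and so preserves a non-degenerate alternating form. The tensor product of
these two forms is a non-zero {\em symmetric} form preserved by $E=E_2'E_3'Z$.
But by Schur's lemma every $E$-invariant bilinear form is a multiple of the
symplectic form. This is a contradiction.
\qed

\begin{thm}\label{twoA5}
Let $G=\<x,y\mid x^2=y^5=W(x,y)^2=1\>$. Suppose that there is an epimorphism
$G\to A_5\times A_5$ under which both coordinates of the image of $W$ have order
$2$. Then $G$ has a free subgroup.
\end{thm}

\pf
Let $\xi$ be a primitive fifth root of unity. The prime $2$ is inert in
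$\Z[\xi]$, so the localisation $\cO=\Z[\xi]_{(2)}$ is a discrete valuation ring
with residue field $\kappa=\cO/2\cO=\F_{16}$.

Identify $A_5$ with $SL(2,4)$, and let $\rho_1,\rho_2:G\to SL(2,4)$ be the
coordinates of the epimorphism. After composing with the field automorphism of
$\F_4$ where necessary, we may assume that $\rho_1(y)$ has eigenvalues
$\xi^{\pm1}$ in $\kappa$, and that $\rho_2(y)$ has eigenvalues $\xi^{\pm2}$. The
representation $\rho=\rho_1\otimes\rho_2$ on $\kappa^2\otimes\kappa^2$ is
absolutely irreducible, with image $A_5\times A_5$. It preserves the tensor
product $B$ of the two determinant forms. The form $B$ is symmetric, and
$B(v,v)=0$ for every pure tensor $v$. As the characteristic is $2$, it follows
that $B$ is alternating. We may thus regard $\rho$ as a homomorphism
$G\to Sp(4,\kappa)$.

If $(e,f)$ and $(e',f')$ are symplectic bases of the two factors, then
$$(e\otimes e',\,f\otimes f')\quad\mbox{and}\quad(e\otimes f',\,f\otimes e')$$
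are mutually orthogonal hyperbolic pairs for $B$. All involutions of $SL(2,4)$
are conjugate, so each of them interchanges the two vectors of some symplectic
basis. Each $\rho_j(y)$ is diagonal in some symplectic basis over $\kappa$. Now
consider the following elements of $SL(2,\cO)\times SL(2,\cO)<Sp(4,\cO)$:
$$X_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad
Y_0=\begin{pmatrix}\xi^3&0\\0&\xi^{-3}\end{pmatrix}\oplus\begin{pmatrix}\xi^{-1}&0\\0&\xi\end{pmatrix}.$$
We have just seen that $\rho(x)$ and $\rho(W)$ are conjugate in $Sp(4,\kappa)$
to the reduction of $X_0$, and $\rho(y)$ to the reduction of $Y_0$.

The group scheme $Sp_4$ is smooth over $\cO$, with connected fibres of dimension
$10$. In characteristic $0$ the centraliser of $X_0$ is a form of $GL_2$, and
that of $Y_0$ is a maximal torus. So their conjugacy classes have dimensions $6$
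and $8$. Let $T$ be the closure, with reduced structure, of the image of the
$\cO$-morphism
$$(Sp_4)^3\to(Sp_4)^3,\qquad
(g_1,g_2,g_3)\mapsto(g_1X_0g_1^{-1},\,g_2Y_0g_2^{-1},\,g_3X_0g_3^{-1}).$$
Then $T$ is an integral scheme of finite type over $\cO$. Its generic fibre has
dimension $6+8+6=20$, and it contains the closed point
$(\rho(x),\rho(y),\rho(W))$. By the dimension formula
\cite[Theorem 15.6]{Mat}, the local ring $R$ of $T$ at this point has dimension
$21$. The coordinates on $T$ give matrices $X,Y,U\in Sp(4,R)$ which reduce to
$\rho(x),\rho(y),\rho(W)$ and satisfy
$$X^2=U^2=-I,\qquad Y^5=I.$$

The matrix $W(X,Y)U^{-1}\in Sp(4,R)$ reduces to $I$. By smoothness, the identity
section of $Sp_4$ is locally defined by $10$ equations. Hence the entries of
$W(X,Y)U^{-1}-I$ generate a proper ideal of $R$ that needs at most $10$
generators. By Krull's theorem $R$ has a quotient $A$ which is a local domain
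with
$$\dim A\ge11\qquad\mbox{and}\qquad W(X,Y)=U\ \mbox{ in } Sp(4,A).$$
Let $F$ be the field of fractions of $A$, and put $E=\<X,Y\><Sp(4,A)$. Then
$E/\{\pm I\}$ is a homomorphic image of $G$.

Suppose that $G$ has no free subgroup. Then neither has $E$. The perfect group
$\ol E=A_5\times A_5$ has no proper subgroup of index at most $4$, so Lemma
\ref{finite} applies, and $E$ is finite. The kernel of $E\to\ol E$ is a
$2$-group. Indeed, if $g$ in this kernel has odd order $m$, then
$I+g+\cdots+g^{m-1}$ is invertible and annihilates $g-I$. By Lemma
\ref{nolift}, the characteristic of $F$ cannot be $0$.

So $F$ has characteristic $2$, and $A$ is a $\kappa$-algebra. By Lemma
\ref{finite}(2), the pair $(X,Y)$ is conjugate in $GL(4,\ol F)$ to
$(\rho(x),\rho(y))$. By Schur's lemma the conjugating matrix preserves $B$ up to
a scalar, so after rescaling it lies in $Sp(4,\ol F)$. Thus $(X,Y)$ is a point
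of the $Sp_4$-orbit of $(\rho(x),\rho(y))$, which is a $\kappa$-variety of
dimension at most $10$. The entries of $X$ and $Y$ generate $F$, so $F$ has
transcendence degree at most $10$ over $\kappa$. Since $A$ is a localisation of
a finitely generated $\kappa$-algebra, this contradicts $\dim A\ge11$.
\qed

\section{Equivalence of words}\label{equiv}

From now until the end of Section \ref{s252} we write
$$G=\<x,y\mid x^2=y^5=W^2=1\>,\qquad W=xy^{\b(1)}\cdots xy^{\b(k)},$$
with $\b(j)\in\{1,2,3,4\}$ and indices read modulo $k$. We put $e=\sum_j\b(j)$,
and let $n$ be the number of indices $j$ with $\b(j)\in\{2,3\}$.

As in \cite{H332}, two words are {\em equivalent} if they are related by cyclic
permutations, inversion, and automorphisms of the factor $\<y\>$ of
$\Z_2\ast\Z_5$. Equivalent words have the same length and define isomorphic
groups.

The two quotients
$$\Delta_1=\<x,y\mid x^2=y^5=(xy)^3=1\>,\qquad
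\Delta_2=\<x,y\mid x^2=y^5=(xy^2)^3=1\>$$
of $\Z_2\ast\Z_5$ are both isomorphic to $A_5$. The automorphism $y\mapsto y^2$
interchanges their kernels, because $xy^4$ is conjugate to $(xy)^{-1}$.

\section{Trace Polynomials}\label{tp}

Let $X,Y$ be $2\times2$ matrices of determinant $1$ over a commutative
$\C$-algebra, with $\tr X=0$, $\tr Y=\phi$ and $\tr XY=\l$. The usual trace
identities give $\tr W(X,Y)=\tau_W(\l)$ for a polynomial
$\tau_W\in\Z[\phi][\l]$ that depends only on $W$. Each root of $\tau_W$ gives a
representation $G\to PSL(2,\C)$ which is {\em essential}, meaning that the
images of $x,y,W$ have exactly the orders prescribed by the presentation.

Put $\zeta=\exp(i\pi/5)$, $s=2\sin(\pi/5)$ and
$[\b]=\sin(\b\pi/5)/\sin(\pi/5)$. Then $[1]=[4]=1$, $[2]=[3]=\phi$, and
\begin{equation}\label{sval}
s^2=3-\phi,\qquad s^2-1=\phi^{-2},\qquad s^2-\phi^{-2}=1.
\end{equation}
The following description of $\tau_W$ is standard (compare \cite{HW}).

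\begin{lem}\label{formula}
We have
\begin{equation}\label{match}
\tau_W(\l)=\sum_{\mathcal M}\ \prod_{(j,j+1)\in\mathcal M}\left(-\zeta^{\b(j)-\b(j+1)}\right)
\prod_{j\ \mathrm{unmatched}}[\b(j)]\,\l,
\end{equation}
where $\mathcal M$ runs over all collections of disjoint pairs $(j,j+1)$ of
cyclically consecutive indices. Moreover:
\begin{enumerate}
\item $\tau_W$ has leading term $\phi^n\l^k$, satisfies
$\tau_W(-\l)=(-1)^k\tau_W(\l)$, and is unchanged if every $\b(j)$ is replaced by
$5-\b(j)$;
\item if $k$ is even, then $|\tau_W(0)|$ and $|\tau_W(s)|$ belong to
$\{2,\phi,\phi^{-1}\}$;
\item if $k$ is odd, then $|\tau_W'(0)|\le k\phi$ and
$|\tau_W(s)|=|2\sin(e\pi/5)|$.
\end{enumerate}
\end{lem}

\pf
Take
$$X=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
Y=\begin{pmatrix}\zeta&\l\\0&\zeta^{-1}\end{pmatrix},\quad\mbox{so that}\quad
XY^\b=\begin{pmatrix}0&-\zeta^{-\b}\\ \zeta^\b&[\b]\l\end{pmatrix}.$$
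Expanding the trace of the product gives (\ref{match}). Replacing each $\b(j)$
by $5-\b(j)$ conjugates the coefficients, which are real; so (1) follows. If $k$
is even, two collections $\mathcal M$ contribute to the constant term, which is
therefore $\pm2\cos(m\pi/5)$ for an integer $m$. If $k$ is odd, $k$ collections
contribute to the linear term, each with a coefficient of modulus at most
$\phi$. Finally, the choice $X=\diag(i,-i)$, $Y=\diag(\zeta,\zeta^{-1})$ gives
$\tau_W(-s)=2\cos(k\pi/2+e\pi/5)$.
\qed

Note that $\tr XY^2=\phi\l$. When $\l=1$ the image of $\<X,Y\>$ in $PSL(2,\C)$
is therefore $\Delta_1$. When $\l=\phi^{-1}$ it is $\Delta_2$, and $xy$ has
order $5$. In particular
\begin{equation}\label{ico}
|\tau_W(1)|,\ |\tau_W(\phi^{-1})|\in\{0,\phi^{-1},1,\phi,2\}.
\end{equation}

\begin{thm}\label{tpoly}
Suppose that $G$ has no free subgroup. Then, after $W$ is replaced by an
equivalent word if necessary,
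$$\tau_W(\l)=\phi^n\l^a(\l^2-1)^b(\l^2-s^2)^d$$
for some integers $a,b,d\ge0$ with $a+2b+2d=k$.
\end{thm}

\pf
Let $\l$ be a root of $\tau_W$. The image of the corresponding representation
has no free subgroup. By the well-known classification of such subgroups of
$PSL(2,\C)$ (see \cite{Ros}), it is reducible, or irreducible of dihedral type,
or isomorphic to $A_4$, $S_4$ or $A_5$.

In the reducible case $2=\tr[X,Y]=\l^2+\phi^2-2$, so $\l=\pm s$. In the dihedral
case $xy$ has order $2$, so $\l=0$. The groups $A_4$ and $S_4$ have no element
of order $5$. If the image is $A_5$, then $\l$ and $\phi\l$ both lie in
$\{0,\pm1,\pm\phi,\pm\phi^{-1}\}$, so $\l\in\{0,\pm1,\pm\phi^{-1}\}$. By Lemma
\ref{formula}(1),
$$\tau_W(\l)=\phi^n\l^a(\l^2-1)^b(\l^2-\phi^{-2})^c(\l^2-s^2)^d.$$

Here $b>0$ if and only if $W$ has order $2$ in $\Delta_1$, and $c>0$ if and only
if $W$ has order $2$ in $\Delta_2$. These two simple quotients have different
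kernels, as the order of $xy$ shows. So if $b,c>0$ then $G$ maps onto
$\Delta_1\times\Delta_2$, contrary to Theorem \ref{twoA5}. Hence $bc=0$.
Applying $y\mapsto y^2$ if necessary, we may assume that $c=0$.
\qed

\section{Cyclic essential representations}\label{cyc}

In this section we assume that $k$ is odd and that $5$ divides $e$.
Equivalently, $G$ has an essential representation onto $\Z_{10}$. The normal
closure $H$ of $x$ then has index $5$ in $G$, and
$$H=\<x_0,\dots,x_4\mid x_j^2=W_j^2=1\ \ (0\le j\le4)\>,$$
where $x_j=y^jxy^{-j}$, and $W_j=y^jWy^{-j}$ is a word of odd length in
$x_0,\dots,x_4$.

The first lemma adapts a device used by Benyash-Krivets in type $(2,4,2)$; see
\cite[\S2]{H242}.

\begin{lem}\label{cycA5}
If $k$ is odd, $5\mid e$ and $\tau_W(1)=0$, then $G$ has a free subgroup.
\end{lem}

\pf
The essential representation $G\to\Delta_1<PSL(2,\C)$ maps the normal subgroup
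$H$ onto $\Delta_1$. Lift the images of the $x_j$ to $SL(2,\C)$. The lifts have
trace $0$ and generate the binary icosahedral group, which is perfect and
irreducible.

The $5$-tuples of matrices of trace $0$ in $SL(2,\C)$ form an irreducible
variety of dimension $10$. So the locus defined by the five equations
$\tr W_j=0$ has a component of dimension at least $5$ through our tuple. Let $A$
be its local ring at that point. The coordinate matrices generate a group
$E<SL(2,A)$ such that $E/\{\pm I\}$ is a quotient of $H$. If $E$ had no free
subgroup, then by Lemma \ref{finite}(2) the generic point of the component would
lie in the conjugacy class of our tuple. But that class has dimension $3$.
\qed

The second lemma uses the invariant of Bieri, Neumann and Strebel \cite{BNS}.
For a finitely generated group $K$, let $S(K)$ be the sphere of non-zero
homomorphisms $K\to\R$ modulo positive scalars. The invariant is a subset
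$\Sigma\subset S(K)$ that is preserved by all automorphisms of $K$. It has the
following properties \cite[Theorems B1 and C]{BNS}.
\begin{itemize}
\item The derived group $K'$ is finitely generated if and only if $\Sigma=S(K)$.
\item If $K$ is finitely presented and has no free subgroup, then
$\Sigma\cup-\Sigma=S(K)$.
\end{itemize}
The idea of combining a multiple root of $\tau_W$ with an invariant of this kind
comes from \cite{HW2,H352}.

\begin{lem}\label{cycdih}
If $k$ is odd, $5\mid e$ and $\l^2$ divides $\tau_W(\l)$, then $G$ has a free
subgroup.
\end{lem}

\pf
The words of even length in $\<x_0\>\ast\cdots\ast\<x_4\>$ form a free group
$\Phi$ with basis $g_j=x_0x_j$ ($1\le j\le4$). Since $x_0$ inverts each $g_j$,
every word of odd length acts as $-1$ on $\Phi/\Phi'$. The word $W_j$ has odd
length and commutes with $W_j^2$. Hence $W_j^2\in\Phi'$, and the normal closure
of $W_j^2$ in the free product is its normal closure in $\Phi$. So $H$ has a
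subgroup of index $2$ of the form
$$K=\<g_1,\dots,g_4\mid W_0^2=\cdots=W_4^2=1\>,\qquad K/K'\cong\Z^4,$$
and the invariant of $K$ satisfies $\Sigma=-\Sigma$.

Suppose that $G$ has no free subgroup. Then $K'$ is finitely generated. Call a
character $\chi:K\to\C^*$ {\em special} if it is the linear part of an affine
action of $K$ on $\C$ with non-abelian image. Such an action restricts to a
non-zero homomorphism $f:K'\to\C$ with $f(ghg^{-1})=\chi(g)f(h)$. As
$\mathrm{Hom}(K',\C)$ has finite dimension, only finitely many characters are
special.

Let $\Omega\subset(\C^*)^4$ be the open set of characters with $\chi(g_1)\ne1$.
An action with linear part $\chi\in\Omega$ can be conjugated so that $g_1$ fixes
$0$, and it is then non-abelian if and only if
$(g_2(0),g_3(0),g_4(0))\ne(0,0,0)$. The relators impose five homogeneous linear
equations on this vector, whose coefficients are Laurent polynomials in $\chi$.
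So the special characters in $\Omega$ form the locus where a certain $5\times3$
matrix has rank at most $2$. Every component of such a locus has codimension at
most $3$ \cite[Theorem 13.10]{Mat}. Since $\dim\Omega=4$, the locus is empty or
infinite. To obtain a contradiction we need only find one point in it.

Over $\C[t]/(t^2)$ take
$$X=\begin{pmatrix}t&1\\-1&-t\end{pmatrix},\qquad
Y=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix}.$$
Then $\tr XY$ is a multiple of $t$, so $\tr W(X,Y)=0$ and we have a projective
representation of $G$. The M\"obius transformations given by $Y$ and $XYX^{-1}$
preserve the set $\{tz:z\in\C\}$, on which they act by
$$y:z\mapsto\zeta^2z,\qquad xyx:z\mapsto\zeta^{-2}(z+1)-1.$$
This gives an affine action of the subgroup $\<y,xyx\>$, which contains $K$. The
element $g_1=xyxy^{-1}$ has linear part $\zeta^{-4}\ne1$, and $(yxyx)^5\in K$
acts as a non-trivial translation. So the linear part of the action of $K$ is a
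special character in $\Omega$.
\qed

\section{The main result}\label{s252}

One word needs separate treatment. It falls within the range of short words
studied in the unpublished thesis \cite{Will}; we give a direct proof.

\begin{lem}\label{five}
If $W=xyxy^2xy^3xy^3xy^2$, then $G$ has a free subgroup.
\end{lem}

\pf
Using $y\mapsto y^3$ and a cyclic permutation, we replace $W$ by
$xy^4xyxy^3xyxy^4$. Give $\R^5$ a basis $v_j$ ($j\in\Z_5$) and the symmetric
bilinear form
$$(v_j,v_j)=2,\qquad(v_j,v_{j\pm1})=-1,\qquad(v_j,v_{j\pm2})=1.$$
Let $r_j$ be the reflection $v\mapsto v-(v,v_j)v_j$. Define isometries $Y$, $T$
and $X$ by $Yv_j=v_{j+1}$, $Tv_j=v_{-j}$ and $X=r_0T$. Then $X^2=Y^5=1$. Moving
the permutations to the right gives $W(X,Y)=r_0r_1r_2r_4r_0\,P$, where
$Pv_j=v_{1-j}$. Hence
$$W(X,Y)^2=r_0r_1r_2r_4\,(r_0r_1r_0)\,r_4r_2r_1.$$
Now $r_0r_1r_0=r_1r_0r_1$ is the reflection in $v_0+v_1$. This vector is
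orthogonal to $v_2$ and $v_4$, so the reflection commutes with $r_2$ and $r_4$.
Thus $W(X,Y)^2=r_0r_1(r_1r_0r_1)r_1=1$, and we have a representation of $G$.

Its image contains $XY^jXY^j=r_0r_{-j}$ for every $j$, and hence a subgroup of
index at most $2$ in $\<r_0,\dots,r_4\>$. The latter group contains the
reflections in the linearly independent vectors
$$u_1=-v_2,\qquad u_2=v_0,\qquad u_3=r_3(v_1)=v_1-v_3.$$
These satisfy $(u_j,u_j)=2$, $(u_1,u_2)=-1$, $(u_2,u_3)=-2$ and $(u_1,u_3)=0$.
On their span we therefore obtain the geometric representation of the
$(2,3,\infty)$ reflection group $PGL(2,\Z)$, which has a free subgroup.
\qed

\begin{thm}\label{main}
Let $G$ be a generalised triangle group of type $(2,5,2)$ and length $k$. If
$k\ge4$, then $G$ contains a non-abelian free subgroup. Consequently the
Rosenberger Conjecture holds for every generalised triangle group of type
$(2,5,2)$.
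\end{thm}

\pf
The conjecture is known for $k\le4$ \cite{Ros,LR}, so it is enough to prove the
first assertion. Suppose that $G$ has no free subgroup. By Theorem \ref{tpoly}
we may assume that
$$\tau_W(\l)=\phi^n\l^a(\l^2-1)^b(\l^2-s^2)^d.$$
We show that $k\le3$, using (\ref{sval}) to evaluate $\tau_W$.

\medskip\noindent{\em Case 1: $k$ is even.}
By Lemma \ref{formula}(2) we have $a=d=0$, and both $|\tau_W(0)|=\phi^n$ and
$|\tau_W(s)|=\phi^{n-2b}$ lie in $\{\phi,\phi^{-1}\}$. Hence $k=2b\le2$.

\medskip\noindent{\em Case 2: $k$ is odd and $5\mid e$.}
Lemmas \ref{cycA5} and \ref{cycdih} give $b=0$ and $a=1$. Then
$|\tau_W(\phi^{-1})|=\phi^{n-1}$ and $|\tau_W(1)|=\phi^{n-2d}$. By (\ref{ico}),
$n\le2$ and $2d\le n+1$. Hence $d\le1$ and $k=1+2d\le3$.

\medskip\noindent{\em Case 3: $k$ is odd and $5\nmid e$.}
By Lemma \ref{formula}(3), $|\tau_W(s)|$ is $s$ or $\phi s$. So $d=0$ and
$$\phi^{n-2b}s^{a-1}\in\{1,\phi\}.$$
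Here $a$ is odd, $\phi$ is a unit of $\Z[\phi]$, and $s^2$ has norm $5$. It
follows that $a=1$ and $n\ge2b=k-1$. On the other hand
$\phi^n=|\tau_W'(0)|\le k\phi$. These inequalities are incompatible for $k\ge7$,
and for $k=5$ they force $n=4$.

Suppose then that $k=5$ and $\tau_W(\l)=\phi^4\l(\l^2-1)^2$. By Lemma
\ref{formula}(1) and a cyclic permutation we may assume that $\b(1)=1$ and that
the other $\b(j)$ lie in $\{2,3\}$. Comparing coefficients of $\l^3$ in
(\ref{match}), we find
$$\sum_{j=1}^5\frac{\cos\big((\b(j)-\b(j+1))\pi/5\big)}{[\b(j)]\,[\b(j+1)]}=2.$$
The possible summands are as follows.
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
$\{\b(j),\b(j+1)\}$ & $\{1,2\}$ & $\{1,3\}$ & $\{2\}$ or $\{3\}$ & $\{2,3\}$\\
\hline
summand & $1/2$ & $\phi^{-2}/2$ & $\phi^{-2}$ & $\phi^{-1}/2$\\
\hline
\end{tabular}
\end{center}
If $\b(2)$ or $\b(5)$ is $3$, the sum is at most $(1+7\phi^{-2})/2<2$. So
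$\b(2)=\b(5)=2$. If $\b(3)=\b(4)=2$, the sum is $1+3\phi^{-2}\ne2$. If
$\b(3)\ne\b(4)$ then $e=10$, which is excluded. So $\b(3)=\b(4)=3$, and Lemma
\ref{five} gives a contradiction. Hence $k\le3$ in this case too.
\qed

\section{Variation: an exceptional group of type $(2,3,2)$}\label{s232}

Howie and Konovalov \cite[Theorem 1]{HK} showed that a counterexample to
Conjecture \ref{RC} of type $(2,3,2)$ with no cyclic essential representation
must be isomorphic to one of
\begin{align*}
G_{7a}&=\<x,y\mid x^2=y^3=((xy)^4(xy^2)^3(xy)^2xy^2)^2=1\>,\\
G_{20}&=\<x,y\mid x^2=y^3=((xy)^4(xy^2)^3(xy)^2(xy^2)^2)^2=1\>.
\end{align*}

The count in Theorem \ref{twoA5} fails when $y$ has order $3$. For odd length,
however, there is another setting in which equations and unknowns balance: we
let $y$ act on a projective plane as a collineation and $x$ as a polarity. Such
representations of the modular group were studied by Schwartz \cite{Sch} and by
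Barbot, Lee and Val\'erio \cite{BLV}. An explicit representation of degree $3$
was used for a shorter word in \cite{LRS,HK}. Here we shall not solve the
equations. We show instead that their Jacobian at a known solution is non-zero
but divisible by a prime above $41$, which forces a second solution to exist.

\begin{thm}\label{second}
The group $G_{20}$ contains a non-abelian free subgroup.
\end{thm}

\pf
Write the relator as $W^2$, where $W=xy^{\e_0}\cdots xy^{\e_{10}}$ and
$$(\e_0,\dots,\e_{10})=(1,1,1,1,-1,-1,-1,1,1,-1,-1).$$
Extend $(\e_j)$ with period $11$. The trace polynomial, now defined using
matrices of traces $0$ and $1$, is given in \cite[Table 1]{HK}:
$$\tau_W(\l)=\l(\l^2-2)^3(\l^2-\phi^{-2})(\l^2-\phi^2).$$

The number $6+5\phi\in\Z[\phi]$ has norm $41$. Let $\cO$ be the completion of
$\Z[\exp(2\pi i/120)]$ at a prime dividing $6+5\phi$. It contains $i$, $\phi$
and a primitive cube root of unity $\omega$. Put $w_0=i\phi^2$, so that
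$1-w_0^2=3\phi^2$ is a unit. Over the regular local ring
$R=\cO[[u,v,w-w_0]]$, consider the invertible matrices
$$S=\begin{pmatrix}1&w&u\\w&1&v\\u&v&1\end{pmatrix},\qquad
Y=\diag(\omega,\omega^2,1).$$
Extend $GL(3,R)$ by an involution $\theta$ acting as $g\mapsto(g^T)^{-1}$. Then
$(S\theta)^2=Y^3=1$, and $W(S\theta,Y)=M\theta$, where
$$M=SY^{-\e_0}\cdot S^{-1}Y^{\e_1}\cdot SY^{-\e_2}\cdots SY^{-\e_{10}}.$$
Since $(M\theta)^2=M(M^T)^{-1}$, we obtain a representation of $G_{20}$ over
$$Q=R/(f_{12},f_{13},f_{23}),$$
where the $f_{jl}$ are the entries of $M-M^T$. The elements $f_{13}$ and
$f_{23}$ vanish when $u=v=0$.

\medskip\noindent{\em Step 1: $f_{12}(0,0,w)$ is a unit multiple of $w-w_0$.}

Let $S_0$ and $D$ be the upper left $2\times2$ blocks of $S$ and $Y$. Let
$r\in R$ be the square root of $w^2-1$ that takes the value
$\phi(\omega^2-\omega)$ at $w_0$. Put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
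X=\frac1rS_0J=\frac1r\begin{pmatrix}-w&1\\-1&w\end{pmatrix},\qquad
g_j=XD^{\e_0}\cdots XD^{\e_{j-1}},$$
with $g_0=I$. Then $X^2=I$, $\det X=-1$ and $S_0D^{-1}S_0^{-1}=XDX$. When
$u=v=0$ the upper left block of $M$ is $rg_{11}J^{-1}$, so
$f_{12}=-r\tr g_{11}$.

The matrices $iX$ and $-D$ have determinant $1$ and traces $0$ and $1$. Hence
$\tr g_{11}=\pm i\,\tau_W(\l)$, where $\l=-i\mu$ and
$\mu=\tr XD=w(\omega^2-\omega)/r$. At $w_0$ we have $\mu=i\phi$ and $\l=\phi$.
So the factors $\l$, $\l^2-2$ and $\l^2-\phi^{-2}$ of $\tau_W(\l)$ are units of
$R$. The remaining factor is
$$\l^2-\phi^2=\frac{3w^2}{w^2-1}-\phi^2=\frac{(w-w_0)(w+w_0)}{\phi^2(w^2-1)},$$
and the claim follows.

\medskip\noindent{\em Step 2: the Jacobian determinant of $(f_{12},f_{13},f_{23})$
at $(0,0,w_0)$ is a unit multiple of $6+5\phi$.}

Set $w=w_0$, so that $g_{11}$ has trace $0$ and determinant $-1$. Put
$z=(u,v)^T$ and work modulo $(u,v)^2$. The upper right blocks of $S$ and
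$S^{-1}$ are $z$ and $-S_0^{-1}z$. The matrix $M(M^T)^{-1}$ is a product of $22$
factors, alternately of the forms $SY^{-\e_j}$ and $S^{-1}Y^{\e_j}$. Its
diagonal blocks are identity matrices. The $j$-th factor contributes $g_jz$ to
its upper right block if $j$ is even, and $-g_jXz$ if $j$ is odd. Since
$M-M^T=(M(M^T)^{-1}-I)M^T$, we obtain
$$\begin{pmatrix}f_{13}\\f_{23}\end{pmatrix}\equiv Nz,\qquad\mbox{where}\quad
N=P-g_{11}PX,\quad P=\sum_{j=0}^{10}g_j(-X)^j.$$
By Step 1, the Jacobian determinant is a unit multiple of $\det N$.

Choose a basis $z_\pm$ of $\cO^2$ with $Xz_\pm=\pm z_\pm$, and a basis
$\ell_\pm$ of row vectors with $\ell_\pm g_{11}=\pm\ell_\pm$. In these bases $N$
is antidiagonal, so $\det N$ is a unit multiple of
$(\ell_+Pz_-)(\ell_-Pz_+)$. The first factor is
$\sum_{j=0}^{10}\ell_+g_jz_-$. The second is the analogous sum with $-X$ in
place of $X$, and hence with $-\mu$ in place of $\mu$.

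The image of $X-I$ is spanned by $z_-$, and $\tr((X-I)D^{\e})=1+\e\mu$ for
$\e=\pm1$. Therefore
$$g_{j+1}z_-=g_jD^{\e_j}z_-+(1+\e_j\mu)g_jz_-,\qquad
g_{j-1}z_-=-g_jD^{-\e_{j-1}}z_-.$$
As $I+D+D^{-1}=0$, it follows that for any row vector $\ell$ the numbers
$a_j=\ell g_jz_-$ satisfy
\begin{equation}\label{rec}
a_{j+1}=\begin{cases}
\e_j\mu\,a_j+a_{j-1}&\mbox{if }\e_j=\e_{j-1},\\
(1+\e_j\mu)a_j-a_{j-1}&\mbox{if }\e_j\ne\e_{j-1}.
\end{cases}
\end{equation}
The reductions of $X$ and $D$ have no common eigenvector, so $z_-,g_1z_-$ is a
basis of $\cO^2$. We may thus choose $\ell$ with $a_0=1-i\phi$ and $a_1=1$. With
$\mu=i\phi$, the recurrence (\ref{rec}) gives:
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$j$&0&1&2&3&4&5&6\\
\hline
$a_j$&$1-i\phi$&$1$&$1$&$1+i\phi$&$-\phi+i\phi$&$i\phi^2$&$\phi^2+i\phi$\\
\hline\hline
$j$&7&8&9&10&11&12&\\
\hline
$a_j$&$\phi^2-i\phi$&$\phi^2+i$&$1+i\phi^2$&$\phi^2$&$1-i\phi$&$1$&\\
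\hline
\end{tabular}
\end{center}
Since $(a_{11},a_{12})=(a_0,a_1)$ we have $\ell g_{11}=\ell$, and since $a_1=1$
we may take $\ell_+=\ell$. Then
$$\ell_+Pz_-=a_0+\cdots+a_{10}=3(3+\phi+i\phi^2).$$
For the second factor the calculation is the same with $-i$ in place of $i$.
The claim follows, because $(3+\phi)^2+\phi^4=2(6+5\phi)$.

\medskip\noindent{\em Step 3: $Q$ has a quotient $A$ which is a domain, and in
which $(u,v)\ne(0,0)$.}

Let $\mathfrak q$ be the ideal $(u,v,w-w_0)$ of $Q$. By Step 1,
$Q/\mathfrak q=\cO$ and $\mathfrak q=(u,v)$. If the claim is false then
$\mathfrak q$ is nilpotent, so $\dim Q=1$. Since $\dim R=4$, the ring $Q$ is
then a complete intersection. It is therefore Cohen--Macaulay, and has no
embedded primes \cite[Theorems 17.3 and 17.4]{Mat}. So $Q$ embeds in its
localisation $Q_{\mathfrak q}$. This localisation is a field, because the
Jacobian determinant is non-zero. Hence $\mathfrak q=0$, which means that
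$f_{12},f_{13},f_{23}$ generate the ideal $(u,v,w-w_0)$ of $R$. But then the
Jacobian determinant is a unit, contrary to Step 2.

\medskip\noindent{\em Step 4: the group $E=\<Y,SY^{-1}S^{-1}\><SL(3,A)$ has a free
subgroup.}

This will finish the proof, as $E$ is the image of the subgroup $\<y,xyx\>$ of
$G_{20}$. The corresponding group at the point $(0,0,w_0)$ is
$E_0=\<D,XDX\>\oplus1$. Since $\l=\phi$ there, $E_0$ is the binary icosahedral
group, whose order $120$ is prime to $41$. So the common reduction $\ol E$ of
$E$ and $E_0$ is isomorphic to $E_0$.

Suppose that $E$ has no free subgroup. Let $F$ be the field of fractions of $A$,
which has characteristic $0$ or $41$. Let $E^s$ be the group induced by $E$ on
the direct sum of the composition factors of $\ol F^3$. The kernel of $E\to E^s$
is unipotent, and $\ol E$ has no non-trivial unipotent element. So $E^s$ maps
onto $\ol E$, and is insoluble. Hence some composition factor $V$ has dimension
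$2$ or $3$. As $E<SL(3,F)$, the group $E^s$ acts faithfully on $V$.

An abelian normal subgroup of $E^s$ acts by scalars on $V$, since otherwise
$E^s$ would be monomial of degree at most $3$, and so soluble. These scalars
have order dividing $18$, because $E$ is generated by elements of order $3$.
As in Lemma \ref{finite}, it follows that $E^s$ is finite.

If $g\in E$ reduces to $I$ and $g^m$ is unipotent for some $m$ prime to $41$,
then $g$ is unipotent, because $I+g+\cdots+g^{m-1}$ is invertible. Hence the
kernel of $E^s\to\ol E$ is a $41$-group. It is completely reducible on $V$ by
Clifford's theorem, and $\dim V<41$, so it is abelian. By the previous paragraph
it is trivial, and $|E^s|=120$.

All eigenvalues of elements of $E$ are therefore $120$-th roots of unity, and
these are determined by their reductions. So each word in $Y$ and
$SY^{-1}S^{-1}$ has the same trace in $A$ as it has at $(0,0,w_0)$. Each
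diagonal matrix unit $\Pi_j$ is a polynomial in $Y$ over $\cO$, so the same is
true of $\Pi_jS\Pi_3S^{-1}$. This matrix has trace $S_{j3}(S^{-1})_{3j}$. Taking
$j=1,2$ gives
$$u(vw-u)=0=v(uw-v)\qquad\mbox{in }A.$$
Since $A$ is a domain and $w^2\ne1$, this forces $u=v=0$, contrary to Step 3.
\qed

We end by recording the position of the conjecture. Unlike the two theorems
above, the following statement depends on the computer searches of
\cite{H332,HK}.

\begin{cor}\label{summary}
Let $G$ be a counterexample to the Rosenberger Conjecture. Then one of the
following holds:
\begin{enumerate}
\item $G\cong G_{7a}$;
\item $G$ has type $(2,3,2)$ and maps onto the Euclidean $(2,3,6)$ triangle
group;
\item $G$ has type $(2,4,2)$ and maps onto the infinite dihedral group.
\end{enumerate}
In particular the conjecture holds for every generalised triangle group $G$ with
$G/G''$ finite, except possibly $G_{7a}$.
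\end{cor}

\pf
By Theorem \ref{main} and the results listed in the Introduction, $G$ has type
$(2,3,2)$ or $(2,4,2)$. In the first case, Theorem \ref{second} and
\cite[Theorem 1]{HK} show that either $G\cong G_{7a}$ or $G$ has an essential
representation onto $\Z_6$. If there is such a representation, then $W$
represents a half-turn in $\<x,y\mid x^2=y^3=(xy)^6=1\>$, and (2) holds.

In the second case, exactly one $y$-syllable of $W$ is equal to $y^2$, by
\cite[Theorem 1.2]{H242}. So $W$ has odd length in $\<x,y\mid x^2=y^2=1\>$ and
represents a reflection there, which gives (3). The quotients in (2) and (3) are
infinite and metabelian.
\qed

\end{document}
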